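\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}

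\title[A short proof for random Fano hypersurfaces]
{A short proof of the Hasse principle for random Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poonen and Voloch conjectured that almost all Fano hypersurfaces over $\Q$ of
given degree and dimension satisfy the Hasse principle. Browning, Le Boudec and
Sawin proved this apart from the case of cubic surfaces, which Browning and
Zanoli have recently settled. We give a short self-contained proof which treats
all dimensions at least $2$ together and retains the optimal bound for the
height of the smallest rational point. The main step shows that a count of
rational points changes little, in mean square, when the equation is translated
by a small and highly divisible form. No moment has to be evaluated
asymptotically.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

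\section{Introduction}

Fix integers $n \geq d \geq 2$ and put $N = \binom{n+d}{d}$. A hypersurface
$V \subset \mathbb{P}^n$ of degree $d$ over $\Q$ is given by a form $f_V$ with
$N$ coprime integer coefficients, unique up to sign. Its height is the Euclidean
norm $\|f_V\|$ of the vector of coefficients. Write $\V_{d,n}(A)$ for the set of
such hypersurfaces of height at most $A$, and $\V_{d,n}^{\loc}(A)$ for the subset
of those with a point over every completion of $\Q$. We wish to compare
\[
\varrho_{d,n}(A) =
\frac{\#\{V \in \V_{d,n}(A) : V(\Q) \neq \emptyset\}}{\#\V_{d,n}(A)}
\quad \text{and} \quad
\varrho_{d,n}^{\loc} = \lim_{A \to \infty}
\frac{\#\V_{d,n}^{\loc}(A)}{\#\V_{d,n}(A)}.
\]
As recalled in \cite[Section~1]{BLS}, the limit on the right exists. It is zero
for $(d,n)=(2,2)$ by Serre \cite[Exemple~4]{Serre}, and positive otherwise by
Poonen and Voloch \cite[Theorem~3.6]{PV}.

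Poonen and Voloch \cite[Conjecture~2.2(ii)]{PV} predicted that
$\varrho_{d,n}(A)$ converges to $\varrho_{d,n}^{\loc}$. The Hasse--Minkowski
theorem gives this for quadrics, and Birch's theorem \cite{Birch} gives it when
$n$ is exponentially large in $d$. Br\"udern and Dietmann \cite{BD} proved an
analogue for diagonal forms with $n > 3d$. The full prediction is now known,
thanks to Browning, Le Boudec and Sawin \cite[Theorem~1.1]{BLS} for
$(d,n) \neq (3,3)$ and to Browning and Zanoli \cite[Theorem~1.1]{BZ} for
$(d,n)=(3,3)$. The purpose of this article is to prove it more simply.

\begin{theorem}
\label{thm:main}
Let $n \geq d \geq 2$. Then
\[
\lim_{A \to \infty} \varrho_{d,n}(A) = \varrho_{d,n}^{\loc}.
\]
\end{theorem}

We also recover the two refinements obtained in \cite{BLS,BZ}. The Hasse
principle fails for a proportion $O((\log A)^{-1/(48n)})$ of $\V_{d,n}(A)$, and
almost every locally soluble hypersurface has a rational point of essentially
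the smallest height one can expect. Both follow from Theorem~\ref{thm:height}.

The proof in \cite{BLS} compares the number of points of bounded height on $V$
with a localised counting function. The variance splits into a global, a mixed
and a local moment. Each is evaluated asymptotically, and the three main terms
cancel. This calls for determinant formulae, volume computations, asymptotic
lattice point counts and a long study of skew lattices, with a separate argument
for quartic threefolds. For cubic surfaces, Browning and Zanoli avoid the skew
lattices by counting only \emph{good} points, following Zanoli \cite{Zanoli}.
They still evaluate the three moments, and they import from \cite{BLS} the
determinant and volume estimates and the lower bound for the localised function.

We compare the counting function with its own translates instead. Replacing the
equation $f$ by $f+h$ leads to a variance whose four terms count points in cosets
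of one and the same lattice. If $h$ is small and highly divisible, then these
cosets usually differ by short vectors, so the terms cancel without being
evaluated. After that only orders of magnitude matter, and the pigeonhole
principle supplies them.

To our knowledge this use of translates is new in the present problem, although
almost-periodicity in mean square is a familiar tool in additive combinatorics
(see \cite{CS}). Several other ideas are borrowed. The restriction to good points
comes from \cite{Zanoli,BZ}, and the products of linear forms in
Lemma~\ref{lem:interpolation} come from \cite[Lemma~2.1]{BZ}.
Lemmas~\ref{lem:good} and \ref{lem:pairs} are variants of estimates in
\cite[Section~3.4]{BLS}, and Section~\ref{sec:small} is a condensed form of the
strategy of \cite[Section~5]{BLS}. We prove all of these in full. Beyond the
facts about $\varrho_{d,n}^{\loc}$ recalled above, we quote only Hensel's lemma,
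Mertens' estimate and the three classical facts in Section~\ref{sec:facts}.

\section{Plan of the proof}

Let $\mathfrak{M}(V)$ be the least anticanonical height of a rational point on
$V$. Thus $\mathfrak{M}(V)$ is the minimum of $\|\bx\|^{n+1-d}$ over the non-zero
$\bx \in \Z^{n+1}$ with $f_V(\bx)=0$, and is $\infty$ if there are none. All
constants, implied or named, depend only on $d$ and $n$. We shall prove the
following quantitative statement.

\begin{theorem}
\label{thm:height}
Let $n \geq d \geq 2$ with $n \geq 3$. For $A \geq 3$ and any integer $K$ with
$1 \leq K \leq (\log A)^{1/2}$, we have
\[
\frac{\#\{V \in \V_{d,n}^{\loc}(A) : \mathfrak{M}(V) > KA\}}{\#\V_{d,n}(A)}
\ll K^{-1/(24n)}.
\]
\end{theorem}

Taking $K = \lfloor (\log A)^{1/2} \rfloor$ gives Theorem~\ref{thm:main} for
$n \geq 3$, with the rate stated in the introduction. The remaining case
$(d,n)=(2,2)$ is immediate from $\varrho_{2,2}^{\loc}=0$. Moreover, if
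$\psi(u)/u \to \infty$ as $u \to \infty$, then
\begin{equation}
\label{eq:psi}
\lim_{A \to \infty}
\frac{\#\{V \in \V_{d,n}(A) : \mathfrak{M}(V) \leq \psi(\|f_V\|)\}}
{\#\V_{d,n}(A)} = \varrho_{d,n}^{\loc},
\end{equation}
as in \cite[Theorem~2.2]{BLS}. Indeed, for fixed $K$ and large $A$ we have
$\psi(\|f_V\|) \geq KA$ unless $\|f_V\| < A/K$. The latter holds for a proportion
$O(K^{-N})$ of $\V_{d,n}(A)$, and we may let $K \to \infty$. Work of Le Boudec
\cite[Theorem~1]{LB} shows that the scale in \eqref{eq:psi} is optimal.

From now on the hypotheses of Theorem~\ref{thm:height} are in force. We may
assume that $K$ exceeds any given constant, since the theorem is trivial
otherwise. Put
\[
X = (KA)^{1/(n+1-d)}, \qquad Q = K!, \qquad H = \frac{A}{KQ}.
\]
Since $\log X \geq K^2/n$, $\log Q \leq K \log K$ and $A \geq X/K$, we have
\begin{equation}
\label{eq:sizes}
(KQ)^{n+1} \leq X^{1/10} \quad \text{and} \quad H \geq X^{9/10}.
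\end{equation}
Let $\cF \cong \Z^N$ be the group of all integral forms of degree $d$ in $n+1$
variables, and let $\cF(T) = \{f \in \cF : \|f\| \leq T\}$. We shall freely use
that $\#\cF(T) \asymp T^N$ for $T \geq 1$, that
$|f(\bx)| \leq \|f\| \, \|\bx\|^d$, and that $\|fg\| \ll \|f\| \, \|g\|$ for real
forms of bounded degree.

\begin{definition}
\label{def:good}
A primitive vector $\bx \in \Z^{n+1}$ with $X/2 \leq \|\bx\| \leq X$ is
\emph{good} if it is a common zero of $n$ linearly independent integral linear
forms of norm at most $X^{2/5}$. We write $\cP$ for the set of good vectors.
\end{definition}

We shall translate by the elements of $\cH = \{Qg : g \in \cF(H)\}$, that is, by
the multiples of $K!$ of norm at most $A/K$. For $f \in \cF$, define the counting
function and its average over translates by
\[
R(f) = \#\{\bx \in \cP : f(\bx) = 0\}, \qquad
\overline{R}(f) = \frac{1}{\#\cH} \sum_{h \in \cH} R(f+h).
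\]
The expected order of $R(f)$ is $X^{n+1-d}/A = K$. Our first proposition says
that translation typically changes it by much less than this.

\begin{proposition}
\label{prop:translate}
For every $h \in \cH$ we have
\[
\sum_{f \in \cF(A)} \bigl(R(f+h) - R(f)\bigr)^2 \ll K^{3/2} A^N.
\]
\end{proposition}

Local solubility enters only through the second proposition.

\begin{proposition}
\label{prop:average}
There is a constant $C$ with the following property. If
$1/K \leq \lambda \leq 1$, then all but $O(\lambda (\log K)^C A^N)$ of the
everywhere locally soluble $f \in \cF(A)$ satisfy
$\overline{R}(f) \gg \lambda^{5n} K$.
\end{proposition}

These are proved in Sections~\ref{sec:translate} and \ref{sec:small}, after some
preparation in Section~\ref{sec:geometry}.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $\mathcal{E}$ be the set of everywhere locally soluble $f \in \cF(A)$ with
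$R(f)=0$. It contains $f_V$ for each $V$ counted in the theorem. The
Cauchy--Schwarz inequality and Proposition~\ref{prop:translate} give
\[
\sum_{f \in \mathcal{E}} \overline{R}(f)^2 \leq
\frac{1}{\#\cH} \sum_{h \in \cH} \sum_{f \in \mathcal{E}}
\bigl(R(f+h) - R(f)\bigr)^2 \ll K^{3/2} A^N.
\]
By Proposition~\ref{prop:average} it follows that
\[
\#\mathcal{E} \ll \bigl(\lambda (\log K)^C + \lambda^{-10n} K^{-1/2}\bigr) A^N.
\]
The choice $\lambda = K^{-1/(22n)}$ yields $\#\mathcal{E} \ll K^{-1/(24n)} A^N$.
This suffices, because $\#\V_{d,n}(A) \gg A^N$.
\end{proof}

\section{Input from the geometry of numbers}
\label{sec:geometry}

We first show that almost all primitive vectors are good, and that few pairs of
them are close at any place of $\Q$. We then count the forms which take
prescribed values at one or two good vectors.

\subsection{Classical facts}
\label{sec:facts}

Let $\Lambda \subset \Z^{n+1}$ be a lattice of rank $r$ with $1 \leq r \leq n$,
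and let $\det \Lambda$ be its covolume in its real span.

\begin{enumerate}
\item[(a)] There are linearly independent $\ba_1, \dots, \ba_r \in \Lambda$ with
$\|\ba_1\| \cdots \|\ba_r\| \ll \det \Lambda$. This is Minkowski's second theorem
\cite[Chapter~VIII]{Cassels}.
\item[(b)] The lattice $\Lambda^{\perp}$ of integer vectors orthogonal to
$\Lambda$ has rank $n+1-r$, and $\det \Lambda^{\perp} \leq \det \Lambda$. See
\cite[Corollary to Lemma~1]{Schmidt}.
\item[(c)] If $r=2$ then, by Lagrange reduction, $\Lambda$ has a basis
$\bu, \bv$ making an angle between $\pi/3$ and $2\pi/3$. We call such a basis
reduced.
\end{enumerate}

For a reduced basis we have $\det \Lambda \asymp \|\bu\| \, \|\bv\|$ and
$\|a\bu + b\bv\| \asymp |a| \, \|\bu\| + |b| \, \|\bv\|$. Hence
\begin{equation}
\label{eq:plane}
\#\{\bx \in \Lambda : \|\bx\| \leq X\} \ll \frac{X^2}{\|\bu\| \, \|\bv\|}
\qquad \text{if } \|\bu\|, \|\bv\| \ll X.
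\end{equation}

\subsection{Good vectors and close pairs}

In the next two proofs, sums over $\bu$ and $\bv$ run over non-zero vectors of
$\Z^{n+1}$.

\begin{lemma}
\label{lem:good}
All but $O(X^{n+4/5} \log X)$ of the primitive $\bx \in \Z^{n+1}$ with
$X/2 \leq \|\bx\| \leq X$ are good.
\end{lemma}

\begin{proof}
By (a) and (b), there are independent $\ba_1, \dots, \ba_n \in (\Z\bx)^{\perp}$,
listed by increasing norm, whose norms have product $O(X)$. If $\bx$ is not good
then $\|\ba_n\| > X^{2/5}$. In that case $\bx$ lies in the rank $2$ lattice
$(\Z\ba_1 + \dots + \Z\ba_{n-1})^{\perp}$, whose determinant is at most
$\|\ba_1\| \cdots \|\ba_{n-1}\| \ll X^{3/5}$. Summing \eqref{eq:plane} over the
possible reduced bases, we find that the number of such $\bx$ is
\[
\ll \sum_{\|\bu\| \|\bv\| \ll X^{3/5}} \frac{X^2}{\|\bu\| \, \|\bv\|}
\ll \sum_{\|\bu\| \ll X^{3/5}} \frac{X^{2+3n/5}}{\|\bu\|^{n+1}}
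\ll X^{2+3n/5} \log X.
\]
Finally, $2 + 3n/5 \leq n + 4/5$ because $n \geq 3$.
\end{proof}

Let $\Omega$ be the set of $(\bx,\by) \in \cP^2$ with $\bx \neq \pm\by$. Such a
pair is linearly independent, and we attach to it the lattice
$L = (\R\bx + \R\by) \cap \Z^{n+1}$ and the numbers
\[
G = [L : \Z\bx + \Z\by], \qquad
\Delta = \frac{X^2}{\det L} = \frac{G X^2}{\|\bx \wedge \by\|}.
\]
These are symmetric in $\bx$ and $\by$, and $1 \leq G \leq \Delta$. The single
quantity $\Delta$ is large when the two points of $\mathbb{P}^n$ are close in the
real topology, and also when they are congruent to a large modulus.

\begin{lemma}
\label{lem:pairs}
We have $\sum_{(\bx,\by) \in \Omega} \Delta^{3/2} \ll X^{2n+2}$.
\end{lemma}

\begin{proof}
Group the pairs according to $L$. This lattice contains two independent vectors
of norm at most $X$, so a reduced basis satisfies $\|\bu\|, \|\bv\| \ll X$. By
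\eqref{eq:plane}, the sum is
\[
\ll \sum_{\|\bu\|, \|\bv\| \ll X}
\left( \frac{X^2}{\|\bu\| \, \|\bv\|} \right)^{2+3/2} \ll X^{2n+2},
\]
since $7/2 < n+1$.
\end{proof}

\subsection{Forms with prescribed values}

Goodness is needed only for the following interpolation lemma.

\begin{lemma}
\label{lem:interpolation}
Let $s \in \Z$.
\begin{enumerate}
\item[(i)] If $\bx \in \cP$, there is $g \in \cF$ with $g(\bx)=s$ and
$\|g\| \ll |s| X^{-d} + X^{4/5}$.
\item[(ii)] If $(\bx,\by) \in \Omega$, there is $g \in \cF$ with $g(\bx)=0$,
$g(\by)=Gs$ and $\|g\| \ll \Delta |s| X^{-d} + X^{4/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_1, \dots, \ell_n$ and $\ell'_1, \dots, \ell'_n$ be the linear forms
that Definition~\ref{def:good} provides for $\bx$ and $\by$. The real forms of
degree $d$ vanishing at $\bx$ are spanned by monomial multiples of the $\ell_i$,
and those vanishing at both points are spanned by monomial multiples of the
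$\ell_i \ell'_j$. To see this, use real coordinates $z_0, \dots, z_n$ in which
$\bx$ and $\by$ are the first two basis vectors. The $\ell_i$ have the same span
as the $z_i$ with $i \neq 0$, and the $\ell'_j$ have the same span as the $z_j$
with $j \neq 1$. The first assertion is then clear. The second holds because
every monomial of degree $d \geq 2$, other than $z_0^d$ and $z_1^d$, is divisible
by some $z_i z_j$ with $i \neq 0$ and $j \neq 1$.

In each part, the real solutions of the equations with $s=0$ therefore have a
basis of integral forms $b_k$ of norm $O(X^{4/5})$. Suppose that for our given
$s$ we have an integral solution $g_0$ and a real solution $g_1$. Writing
$g_1 - g_0 = \sum_k \theta_k b_k$, we obtain an integral solution
$g_0 + \sum_k \lfloor \theta_k \rfloor b_k$ of norm $\|g_1\| + O(X^{4/5})$. It
remains to exhibit $g_0$ and a small $g_1$.

For (i), choose an integral linear form $m$ with $m(\bx)=1$, and take
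\[
g_0 = s m^d, \qquad
g_1(\bz) = s \left( \frac{\langle \bx, \bz \rangle}{\|\bx\|^2} \right)^d.
\]
Then $\|g_1\| \ll |s| X^{-d}$.

For (ii), extend $\bx$ to a basis of $L$, and then to a basis of $\Z^{n+1}$. Up
to sign, the second coordinate in this basis is an integral linear form $\ell$
with $\ell(\bx)=0$ and $\ell(\by)=G$. Choose an integral linear form $m$ with
$m(\by)=1$, let $\by'$ be the component of $\by$ orthogonal to $\bx$, and take
\[
g_0 = s \ell m^{d-1}, \qquad
g_1(\bz) = Gs \, \frac{\langle \by', \bz \rangle}{\|\by'\|^2}
\left( \frac{\langle \by, \bz \rangle}{\|\by\|^2} \right)^{d-1}.
\]
Since $\|\by'\| = \|\bx \wedge \by\|/\|\bx\| \geq GX/\Delta$, we have
$\|g_1\| \ll \Delta |s| X^{-d}$.
\end{proof}

The counting estimates that we need now follow from the pigeonhole principle.

\begin{lemma}
\label{lem:fibres}
For $s,t \in \Z$, and for $\bx \in \cP$ and $(\bx,\by) \in \Omega$ respectively,
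we have
\begin{align}
\label{eq:one}
\#\{f \in \cF(2A) : f(\bx)=s\} &\ll A^{N-1} X^{-d}, \\
\label{eq:two}
\#\{f \in \cF(2A) : f(\bx)=s, \ f(\by)=t\} &\ll \Delta A^{N-2} X^{-2d}.
\end{align}
There is also a constant $c_0>0$ such that, for $\bx \in \cP$ and
$|s| \leq c_0 H X^d$,
\begin{equation}
\label{eq:lower}
\#\{g \in \cF(H) : g(\bx)=s\} \gg H^{N-1} X^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
For integers $0 \leq i \leq AX^d$ and $0 \leq j \leq AX^d/\Delta$,
Lemma~\ref{lem:interpolation} and \eqref{eq:sizes} provide $g_i, g'_j \in \cF$ of
norm $O(A)$ with
\[
g_i(\bx)=i, \qquad g'_j(\bx)=0, \qquad g'_j(\by)=Gj.
\]
The translates of the set in \eqref{eq:two} by the forms $g_i + g'_j$ are
disjoint, since the value at $\bx$ determines $i$ and the value at $\by$ then
determines $j$. There are at least $A^2X^{2d}/\Delta$ of them, and their union
has $O(A^N)$ elements. This proves \eqref{eq:two}. Translating by the $g_i$ alone
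proves \eqref{eq:one}.

The forms in $\cF(H/4)$ take $O(HX^d)$ values at $\bx$, so $\gg H^{N-1}X^{-d}$ of
them share a value. Subtracting a fixed one from each of these gives equally many
forms in $\cF(H/2)$ that vanish at $\bx$. If $c_0$ is small enough, then
Lemma~\ref{lem:interpolation}(i) and \eqref{eq:sizes} give a form in $\cF(H/2)$
with value $s$ at $\bx$. Adding it proves \eqref{eq:lower}.
\end{proof}

\section{The counting function is rarely far from its translates}
\label{sec:translate}

We come to the main step. After the square has been opened, the cancellation
takes place for each pair $(\bx,\by)$ separately.

\begin{proof}[Proof of Proposition~\ref{prop:translate}]
Put $w(f) = \max\{0, 2 - \|f\|/A\}$. This weight is at least $1$ on $\cF(A)$,
vanishes outside $\cF(2A)$, and satisfies $|w(f+g)-w(f)| \leq \|g\|/A$. For
$\bx, \by \in \cP$ and $i,j \in \{0,1\}$, let $S_{ij}$ be the sum of $w(f)$ over
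all $f \in \cF$ with
\begin{equation}
\label{eq:coset}
f(\bx) = -i \, h(\bx), \qquad f(\by) = -j \, h(\by).
\end{equation}
Put $S(\bx,\by) = S_{11} - S_{10} - S_{01} + S_{00}$. The sum to be estimated is
at most
\[
\sum_{f \in \cF} w(f) \bigl(R(f+h) - R(f)\bigr)^2
= \sum_{\bx, \by \in \cP} S(\bx,\by).
\]
By \eqref{eq:one}, the pairs with $\bx = \pm\by$ contribute
$O(X^{n+1-d}A^{N-1}) = O(KA^N)$. For $(\bx,\by) \in \Omega$, we claim that
\begin{equation}
\label{eq:claim}
S(\bx,\by) \ll \min\{1, \Delta/K\} \cdot \Delta A^{N-2} X^{-2d}.
\end{equation}
When $\Delta > K$ this follows by applying \eqref{eq:two} to each $S_{ij}$.

Suppose that $\Delta \leq K$. Then $G \leq K$, so $G$ divides $Q=K!$ and hence
divides $h(\bx)$ and $h(\by)$. Both values have modulus at most $AX^d/K$. Fix $i$
and $j$. Applying Lemma~\ref{lem:interpolation}(ii) to $(\bx,\by)$ and to
$(\by,\bx)$, and adding the results, we obtain a solution $g \in \cF$ of
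\eqref{eq:coset} with
\[
\|g\| \ll \Delta A/K + X^{4/5} \ll \Delta A/K.
\]
The solutions of \eqref{eq:coset} are the translates by $g$ of the forms
vanishing at $\bx$ and $\by$. Thus
\[
S_{ij} - S_{00} = \sum_{\substack{f \in \cF \\ f(\bx) = f(\by) = 0}}
\bigl( w(f+g) - w(f) \bigr).
\]
Each term is $O(\Delta/K)$, and it vanishes unless $f$ or $f+g$ lies in
$\cF(2A)$. By \eqref{eq:two} there are $O(\Delta A^{N-2}X^{-2d})$ such terms.
Since $S(\bx,\by)$ is a signed sum of three of these differences,
\eqref{eq:claim} follows.

Finally, $\min\{1,\Delta/K\} \leq (\Delta/K)^{1/2}$, so Lemma~\ref{lem:pairs}
gives
\[
\sum_{(\bx,\by) \in \Omega} S(\bx,\by)
\ll K^{-1/2} A^{N-2} X^{2(n+1-d)} = K^{3/2} A^N. \qedhere
\]
\end{proof}

\section{The averaged counting function is seldom small}
\label{sec:small}

We bound $\overline{R}(f)$ from below by the product of an Archimedean and a
non-Archimedean factor, and then examine the two factors in turn. Throughout this
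section $1/K \leq \lambda \leq 1$.

\subsection{Reduction to local factors}

For $q \geq 1$, put
\[
\sigma(f;q) = q^{-n} \, \#\{\bb \in (\Z/q\Z)^{n+1} :
\gcd(\bb,q)=1, \ f(\bb) \equiv 0 \bmod q\},
\]
and let $\mathbb{S}$ be the sphere of radius $3/4$ about the origin in
$\R^{n+1}$.

\begin{lemma}
\label{lem:product}
Suppose that $f \in \cF(A)$ has a zero $\bxi \in \mathbb{S}$ with
$\|\nabla f(\bxi)\| \geq \lambda A$. Then
$\overline{R}(f) \gg K \lambda^n \sigma(f;Q)$.
\end{lemma}

\begin{proof}
Let $M$ be the number of $\bx \in \cP$ such that
\begin{equation}
\label{eq:near}
Q \mid f(\bx) \quad \text{and} \quad |f(\bx)| \leq c_0 A X^d/K.
\end{equation}
For each such $\bx$, the bound \eqref{eq:lower} with $s = -f(\bx)/Q$ shows that
$(f+h)(\bx)=0$ for a proportion $\gg 1/(HX^d)$ of the $h \in \cH$. Hence
$\overline{R}(f) \gg M/(HX^d)$.

To bound $M$ we first find many real zeros. Let $\be$ be the unit vector in the
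direction of $\nabla f(\bxi)$, and let $c_1>0$ be a small constant. If $\bz$ is
orthogonal to $\be$ and $\|\bz\| \leq c_1\lambda$, then the two values
\[
f(\bxi + \bz \pm c_1 \lambda \be)
= \pm c_1 \lambda \|\nabla f(\bxi)\| + O(c_1^2 \lambda^2 A)
\]
have opposite signs. So $f$ vanishes on the segment joining the two arguments.
Letting $\bz$ run over a cubic grid of mesh $1/K$ through the origin, we obtain
$\gg (\lambda K)^n$ zeros of $f$, at mutual distances at least $1/K$ and with
norms in $[5/8,7/8]$.

Multiply these zeros by $X$ and surround each with a ball of radius $c_2X/K$. If
the constant $c_2>0$ is small enough, then the balls are disjoint and lie in the
region $X/2 \leq \|\bx\| \leq X$. Since $\|\nabla f\| \ll AX^{d-1}$ there, we can
also ensure that the inequality in \eqref{eq:near} holds throughout each ball.

Fix one of the balls and a class $\bb$ counted by $\sigma(f;Q)$, and put
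$Y = X/(KQ)$. By \eqref{eq:sizes} we have $Y^{n+1} \geq X^{n+9/10}$. The ball
contains $\gg Y^{n+1}$ integer vectors congruent to $\bb$ modulo $Q$. Any
imprimitive one is divisible by a prime $p \leq X$ with $p \nmid Q$, so that
$p>K$. By Lemma~\ref{lem:good}, the number of these vectors outside $\cP$ is
therefore
\[
\ll \sum_{K < p \leq X} \bigl( (Y/p)^{n+1} + 1 \bigr) + X^{n+4/5} \log X
\ll Y^{n+1} \bigl( K^{-1} + X^{-1/10} \log X \bigr).
\]
As $K$ and $X$ are large, $\gg Y^{n+1}$ good vectors remain. Summing over the
balls and the classes, we get
\[
M \gg (\lambda K)^n \cdot Q^n \sigma(f;Q) \cdot Y^{n+1}
= K \lambda^n \sigma(f;Q) \cdot HX^d. \qedhere
\]
\end{proof}

The next two lemmas control the forms for which this lower bound is weak or
unavailable.

\begin{lemma}
\label{lem:finite}
For some constant $C$, there are $O(\lambda (\log K)^C A^N)$ forms
$f \in \cF(A)$ with $0 < \sigma(f;Q) < \lambda^{4n}$.
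\end{lemma}

\begin{lemma}
\label{lem:infinite}
There are $O(\lambda A^N)$ forms $f \in \cF(A)$ such that
$\|\nabla f(\bxi)\| < \lambda A$ for some $\bxi \in \mathbb{S}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
An everywhere locally soluble form $f$ has a zero on $\mathbb{S}$ and satisfies
$\sigma(f;Q)>0$. Unless $f$ is counted by Lemma~\ref{lem:finite} or
Lemma~\ref{lem:infinite}, Lemma~\ref{lem:product} gives
$\overline{R}(f) \gg K\lambda^{5n}$.
\end{proof}

\subsection{The non-Archimedean factor is seldom small}

As in \cite[Section~5.2]{BLS}, we estimate a small negative moment of $\sigma$.
Our task is easier because we can afford to lose a factor $1+O(1/p)$ at each
prime. We use Hensel's lemma in the following form: for $m \geq 1$, a zero modulo
$p$ of an integral polynomial in $n+1$ variables, at which the gradient is
non-zero modulo $p$, lifts to exactly $p^{(m-1)n}$ zeros modulo $p^m$.

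\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Fix a prime power $p^k$ with $k \geq 1$. Choose $f$ uniformly at random modulo
$p^k$, and write $\sigma = \sigma(f;p^k)$. We shall prove that
\begin{equation}
\label{eq:moment}
\E\bigl( \sigma^{-1/(4n)} ; \ \sigma > 0 \bigr) \leq 1 + O(1/p),
\end{equation}
where the semicolon restricts the expectation to the event that follows it. If
$\bx \in \Z^{n+1}$ and $p \nmid x_0$, then the vector
\begin{equation}
\label{eq:jet}
\bigl( f(\bx), \partial_1 f(\bx), \dots, \partial_n f(\bx) \bigr)
\end{equation}
is uniformly distributed modulo $p^k$. Indeed, its dependence on the coefficients
of $x_0^{d-1}x_i$, for $0 \leq i \leq n$, is given by a triangular matrix with
powers of $x_0$ on the diagonal. The same applies with any other coordinate in
the role of $x_0$.

\emph{Typical values.} Let $p^n \tau$ be the number of
$\bx \in \mathbb{F}_p^{n+1}$ with $f(\bx)=0$ and $\nabla f(\bx) \neq \mathbf{0}$.
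Such $\bx$ are non-zero, and Hensel's lemma gives $\sigma \geq \tau$. By
\eqref{eq:jet},
\[
\E \tau \geq p^{-n} (p^{n+1}-1) \, p^{-1} (1-p^{-n}) \geq 1 - 2p^{-n}.
\]
If $\bx, \by \in \mathbb{F}_p^{n+1}$ are linearly independent, then the linear
map $f \mapsto (f(\bx), f(\by))$ is onto $\mathbb{F}_p^2$, as one sees from
$d$-th powers of linear forms. There are at most $p^{n+2}$ dependent pairs of
non-zero vectors. Hence
\[
\E \tau^2 \leq p^{-2n} \bigl( p^{2n+2} p^{-2} + p^{n+2} p^{-1} \bigr)
= 1 + p^{1-n}.
\]
Since $n \geq 3$, we deduce that $\E(\tau-1)^2 \ll p^{-2}$, and so
$\E|\tau-1| \ll 1/p$. When $\sigma \geq 1/2$ we have
$\sigma^{-1/(4n)} \leq \max\{1, 1/\sigma\} \leq 1 + 2|\tau-1|$. Together with
Chebyshev's inequality, this gives
\begin{equation}
\label{eq:typical}
\E\bigl( \sigma^{-1/(4n)} ; \ \sigma \geq 1/2 \bigr) \leq 1 + O(1/p),
\qquad \Pr(\sigma < 1/2) \ll p^{-2}.
\end{equation}

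\emph{Small values.} We claim that for every integer $e \geq 0$,
\begin{equation}
\label{eq:tail}
\Pr(0 < \sigma < p^{-en}) \leq (n+1) p^{-e}.
\end{equation}
We may assume that $e \geq 1$. If $0 < \sigma < p^{-en}$, then there is an integer
vector $\bx \not\equiv \mathbf{0} \bmod p$ with $p^k \mid f(\bx)$. In particular
$\sigma \geq p^{-kn}$, so $k>e$. Suppose that the exact power of $p$ dividing
$\nabla f(\bx)$ is $p^j$ with $j<e$. Then
\[
f(\bx + p^{j+1}\bu) = f(\bx) + p^{2j+1} P(\bu),
\]
where $P$ is an integral polynomial whose reduction modulo $p$ is a non-zero
linear form. By Hensel's lemma, $P$ has $p^{(k-j-1)n}$ zeros modulo $p^{k-j-1}$.
These give distinct classes counted by $\sigma$. Thus
$\sigma \geq p^{-(j+1)n} \geq p^{-en}$, a contradiction.

It follows that $f(\bx)$ and $\nabla f(\bx)$ both vanish modulo $p^e$. After
scaling $\bx$ so that some coordinate is $1$, there are at most $(n+1)p^{en}$
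possibilities for $\bx$ modulo $p^e$. By \eqref{eq:jet}, each has this property
with probability at most $p^{-e(n+1)}$. This proves \eqref{eq:tail}.

Given $0 < t \leq 1/2$, apply \eqref{eq:tail} with the largest $e$ such that
$t \leq p^{-en}$. Then $p^{-e} < p\,t^{1/n}$, and with \eqref{eq:typical} we
obtain
\[
\Pr(0 < \sigma < t) \ll \min\{p^{-2}, p\,t^{1/n}\}
\leq (p^{-2})^{2/3} (p\,t^{1/n})^{1/3} = p^{-1} t^{1/(3n)}.
\]
A dyadic decomposition now shows that the range $0 < \sigma < 1/2$ contributes
\[
\ll p^{-1} \sum_{i \geq 1} 2^{i/(4n) - i/(3n)} \ll p^{-1}
\]
to the expectation in \eqref{eq:moment}. In view of \eqref{eq:typical}, this
proves \eqref{eq:moment}.

\emph{All primes together.} Now choose $f$ uniformly modulo $Q$. By the Chinese
remainder theorem, $\sigma(f;Q)$ is the product of the independent random
variables $\sigma(f;p^k)$ with $p^k \parallel Q$. So \eqref{eq:moment} and
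Mertens' estimate $\sum_{p \leq K} 1/p = \log\log K + O(1)$ give
\[
\E\bigl( \sigma(f;Q)^{-1/(4n)} ; \ \sigma(f;Q) > 0 \bigr)
\leq \prod_{p \leq K} \bigl( 1 + O(1/p) \bigr) \ll (\log K)^C.
\]
By Markov's inequality, $0 < \sigma(f;Q) < \lambda^{4n}$ holds for
$O(\lambda (\log K)^C Q^N)$ classes of forms modulo $Q$. Since $Q \leq A$, each
class contains $O((A/Q)^N)$ elements of $\cF(A)$.
\end{proof}

\subsection{The Archimedean factor is seldom small}

At the real place a union bound is enough.

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
Choose $O(\lambda^{-n})$ points of $\mathbb{S}$ such that every point of
$\mathbb{S}$ lies within distance $\lambda$ of one of them. On the unit ball, the
gradient of any $f \in \cF(A)$ is Lipschitz with constant $O(A)$. Each form to be
counted therefore satisfies $\|\nabla f(\bz)\| \ll \lambda A$ at one of the
chosen points $\bz$.

Fix $\bz$, and suppose by symmetry that $z_0$ is its largest coordinate in
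modulus, so that $|z_0| \gg 1$. Let $a_i$ be the coefficient of $x_0^{d-1}x_i$ in
$f$, for $0 \leq i \leq n$. There are $O(A^{N-n-1})$ choices for the other
coefficients. Once these are fixed, the bound for $\partial_i f(\bz)$ confines
$a_i$ to an interval of length $O(\lambda A)$ for each $i \geq 1$. The bound for
$\partial_0 f(\bz)$ then does the same for $a_0$. As $\lambda A \geq 1$, this
leaves $O(\lambda^{n+1}A^N)$ forms for each $\bz$, and $O(\lambda A^N)$ in all.
\end{proof}

\end{document}
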